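\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{Star-shaped Risk Measures via Superhedging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Castagnoli, Cattelan, Maccheroni, Tebaldi, and Wang showed that the
star-shaped risk measures are the minima of normalized convex risk measures,
and that the positively homogeneous ones are the minima of coherent risk
measures. We give a short proof of their full theorem from the definitions.
Each member of the representing family is written as a superhedging price in
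a market with cash and one risky claim. Its properties follow from one
inequality and from the fact that hedges can be added. The two cases of the
theorem differ only in how much of the claim may be held.
\end{abstract}

\section{Introduction}

A capital rule tells a financial institution what reserve $\rho(X)$ to hold
against an uncertain loss $X$. The best understood rules are the coherent risk
measures of Artzner et al.~\cite{ADEH99} and the convex risk measures of
F\"ollmer and Schied \cite{FS02} and Frittelli and Rosazza Gianin \cite{FR02}.
Value-at-Risk belongs to neither class, but it shares with both the property
\begin{equation}
\rho(tX)\le t\rho(X)\qquad\text{for all }t\in[0,1].
\tag{$\bigstar$}\label{eq:star}
\end{equation}
Castagnoli et al.~\cite{CCMTW22} call such risk measures \emph{star-shaped}.
Their main result, \cite[Theorem 2]{CCMTW22}, identifies them with the
pointwise minima of convex risk measures that vanish at $0$.

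This paper simplifies the proof of that result. Fix $Y$, and suppose that the
institution can buy up to one unit of a claim paying $Y$, at unit price
$\rho(Y)$. The cost of covering a loss $X$ with cash and this claim is
\[
\gamma_Y(X)=\inf\{m+t\rho(Y)\mid m\in\R,\ t\in[0,1],\ X\leqq m+tY\}.
\]
Applying $\rho$ to the constraint and using \eqref{eq:star} gives
$\gamma_Y\geqq\rho$. Equality holds at $0$ (buy nothing) and at $Y$ (buy one
unit). Since the constraints and the cost are linear, $\gamma_Y$ is convex.
Hence $\rho=\min_Y\gamma_Y$. Removing the bound $t\le1$ gives the coherent
case.

We know of two earlier routes to the star-shaped case. The first goes through
sets. Castagnoli et al.~\cite{CCMTW22} transfer star shapedness from $\rho$ to
its acceptance set, inscribe convex sets in it, check that these are acceptance
sets, and convert them back into risk measures. This uses their Propositions 1
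and 2 and the correspondence between convex acceptance sets and convex risk
measures \cite[Propositions 4.6 and 4.7]{FS16}. Their converse also uses their
aggregation theorem (Theorem 1). Moresco and Righi \cite[Proposition 6]{MR22}
follow the same route with an arbitrary center. The second route, due to
Laeven, Rosazza Gianin, and Zullino \cite{LRZ24,LRZ26}, covers more general
spaces and has two stages. One defines, by cases, an auxiliary functional equal
to $m+t\rho(Y)$ on the payoffs $m+tY$ and to $+\infty$ elsewhere, and then takes
its monotone hull. The auxiliary functional has to be well defined, and its
properties have to be established and then carried over to the hull.

The present proof needs none of these intermediate steps. Its main implication
does not mention acceptance sets. It prices the portfolio $(m,t)$ rather than
the payoff $m+tY$, so there is no question of well-definedness, no separate
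case for constants, and no infinite value. Each property is checked once, and
no lemma or outside result is invoked.

The simplification lies in the verification, and the ingredients should be
credited as follows. The functions $\gamma_Y$ are those of \cite{CCMTW22},
written differently; Proposition \ref{pro:forced} shows that this choice is
essentially forced. The prices $m+t\rho(Y)$ are those of \cite{LRZ24,LRZ26}.
For positively homogeneous functionals, an equivalent infimum over a half-line
appears in Akian, Gaubert, and Hochart \cite[Section 3.2]{AGH18} and in Jia,
Xia, and Zhao \cite[Theorem 3.4]{JXZ20}. Both papers pass from it to a dual
representation, by the Hahn--Banach theorem and by a minimax theorem,
respectively. Finally, the idea that constrained superhedging yields convex
risk measures goes back to \cite{FS02}.

Section \ref{sec:ex} works out an example and Section \ref{sec:def} fixes the
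setting. Section \ref{sec:repr} states the theorem and two by-products, and
Section \ref{sec:concl} concludes. The proofs are in the Appendix.

\section{A motivating example}\label{sec:ex}

Take three equally likely states, and let $\rho(X)$ be the median of
$X=(x_1,x_2,x_3)$, that is, Value-at-Risk at level $1/2$. Let $Y=(-1,0,1)$, so
that $\rho(Y)=0$. With exactly $t$ units of the claim, covering $X$ costs
\[
\max\{x_1+t,\ x_2,\ x_3-t\}.
\]
For $t=1$ this is the convex majorant used for general monetary risk measures
in \cite[Theorem 3.1]{JXZ20}. It agrees with $\rho$ at $Y$, but it charges $1$
for the zero loss. For $t=0$ the charge is right at $0$ and wrong at $Y$.
Letting the institution choose $t\in[0,1]$ repairs both defects:
\[
\gamma_Y(X)=\max\Big\{x_1,\ x_2,\ \frac{x_1+x_3}{2},\ x_3-1\Big\},
\]
the best $t$ being the point of $[0,1]$ nearest to $(x_3-x_1)/2$. If every
$t\ge0$ is allowed, the last term drops out and the majorant is coherent.

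\section{Risk measures and hedges: basic definitions}\label{sec:def}

The setting is that of \cite{CCMTW22}. Losses form a vector space $\X$ of
bounded random variables that includes the constants, and $\leqq$ is the
pointwise order.

\begin{definition}
A map $\rho:\X\to\R$ is a \emph{risk measure} if it is monotone
($X\leqq X'$ implies $\rho(X)\le\rho(X')$), translation invariant
($\rho(X+m)=\rho(X)+m$ for $m\in\R$), and normalized ($\rho(0)=0$). It is
\begin{itemize}
\item \emph{star-shaped} if $\rho(\lambda X)\ge\lambda\rho(X)$ whenever
$X\in\X$ and $\lambda>1$;
\item \emph{positively homogeneous} if $\rho(\lambda X)=\lambda\rho(X)$
whenever $X\in\X$ and $\lambda>0$;
\item \emph{convex} if it is a convex function;
\item \emph{coherent} if it is positively homogeneous and subadditive.
\end{itemize}
An \emph{acceptance set} is a set $\A\subseteq\X$ with $\sup(\A\cap\R)=0$ that
contains every element of $\X$ lying below one of its members. It is
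\emph{coherent} if it is a convex cone.
\end{definition}

To treat the two cases together, put
\[
T=[0,1]\qquad(\text{resp. }T=[0,\infty)).
\]
A risk measure $\rho$ is star-shaped (resp.~positively homogeneous) exactly
when
\begin{equation}\label{eq:T}
\rho(tX)\le t\rho(X)\qquad X\in\X,\ t\in T.
\end{equation}
Indeed, the inequality is automatic for $t\in\{0,1\}$. For $t=1/\lambda>0$,
replacing $X$ by $\lambda X$ turns it into $\lambda\rho(X)\le\rho(\lambda X)$.

\begin{definition}
Fix a risk measure $\rho$ and $Y\in\X$. A \emph{hedge} of $X\in\X$ is a pair
$(m,t)\in\R\times T$ with $X\leqq m+tY$, and its \emph{cost} is $m+t\rho(Y)$.
The \emph{superhedging price} $\gamma_Y(X)$ is the infimum of the costs of the
hedges of $X$.
\end{definition}

\section{Representation by superhedging prices}\label{sec:repr}

\begin{theorem}[{Castagnoli et al.~\cite[Theorem 2]{CCMTW22}}]\label{thm:main}
Let $\rho:\X\to\R$ be a risk measure. Each of the following conditions implies
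the other two:
\begin{enumerate}
\item[(i)] $\rho$ is star-shaped (resp.~positively homogeneous);
\item[(ii)] for some set $\Gamma$ of convex (resp.~coherent) risk measures,
\[
\rho(X)=\min_{\gamma\in\Gamma}\gamma(X)\qquad X\in\X;
\]
\item[(iii)] for some family $\{\A_\beta\}_{\beta\in B}$ of convex
(resp.~coherent) acceptance sets,
\[
\rho(X)=\min\Big\{m\in\R\ \Big|\ X-m\in\bigcup_{\beta\in B}\A_\beta\Big\}
\qquad X\in\X.
\]
\end{enumerate}
When they hold, one may take for $\Gamma$ all convex (resp.~coherent) risk
measures $\gamma\geqq\rho$, and for the $\A_\beta$ the corresponding sets
$\A_\gamma=\{X\in\X\mid\gamma(X)\le0\}$.
\end{theorem}

The proof also shows that the smaller set $\{\gamma_Y\mid Y\in\X\}$ serves in
(ii). Nothing in the rest of this section is needed for it.

\begin{remark}
In terms of the cost $k=m+t\rho(Y)$, the hedging constraint reads
$X-k\leqq t(Y-\rho(Y))$. Thus $\gamma_Y$ is the risk measure generated by the
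set called $\A_Y$ in \cite{CCMTW22}.
\end{remark}

One might hope to shorten the proof further by choosing other majorants. The
next result shows that no other choice exists if the majorant at $Y$ is to
depend on $\rho$ only through the number $\rho(Y)$.

\begin{proposition}\label{pro:forced}
Let $\rho$ be a star-shaped (resp.~positively homogeneous) risk measure, let
$Y\in\X$, and let $\Sigma$ be the set of all such risk measures that agree with
$\rho$ at $Y$. Then $\gamma_Y$ is the only convex (resp.~coherent) risk measure
that agrees with $\rho$ at $Y$ and dominates every member of $\Sigma$.
\end{proposition}

Now let $\X=L^\infty(\Omega,\mathcal F,P)$ with the almost sure order, to which
the proof of Theorem \ref{thm:main} applies without change. Write $\mathcal P$
for the set of probability measures $Q\ll P$. In this setting,
\cite[Proposition 5]{CCMTW22} derives a robust representation from the duality
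theorem for convex risk measures with the Fatou property. Because a hedge has
only one risky coordinate, an argument about intervals can replace that
theorem, and it also identifies the penalties.

\begin{proposition}\label{pro:robust}
Let $\rho$ be a star-shaped risk measure on $L^\infty(\Omega,\mathcal F,P)$,
and put $\alpha_Y(Q)=(\E_Q[Y]-\rho(Y))^+$. Then
$\inf_{Q\in\mathcal P}\alpha_Y(Q)=0$ for every $Y\in\X$, and
\[
\rho(X)=\min_{Y\in\X}\ \sup_{Q\in\mathcal P}\{\E_Q[X]-\alpha_Y(Q)\}
\qquad X\in\X.
\]
\end{proposition}

\section{Concluding remarks}\label{sec:concl}

The superhedging formulation assigns each part of the representation to one
feature of the market:
\begin{itemize}
\item \emph{domination} holds because, by star shapedness, no portfolio costs
less than the risk of its payoff;
\item \emph{normalization} and \emph{attainment of the minimum} then come from
the holdings $t=0$ and $t=1$;
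\item \emph{convexity} comes from the convexity of $T$, and \emph{coherence}
from $T$ being a cone.
\end{itemize}
This also explains the two choices of $T$: they are the smallest convex set and
the smallest convex cone that contain $0$ and $1$.

\section*{Appendix: Proofs}

\noindent\textbf{Proof of Theorem \ref{thm:main}.}
\underline{(i) implies (ii)}. Fix $Y\in\X$. Every $X\in\X$ is bounded, so it
has a hedge with $t=0$. By \eqref{eq:T}, every hedge $(m,t)$ of $X$ satisfies
\begin{equation}\label{eq:key}
\rho(X)\le\rho(m+tY)=m+\rho(tY)\le m+t\rho(Y).
\end{equation}
Hence $\gamma_Y$ is real-valued and $\gamma_Y\geqq\rho$. Since $(0,0)$ hedges
$0$ and $(0,1)$ hedges $Y$, it follows that $\gamma_Y(0)=0$ and
$\gamma_Y(Y)=\rho(Y)$.

A hedge of $X$ hedges every smaller loss, and, for $c\in\R$, the pair $(m,t)$
hedges $X$ if and only if $(m+c,t)$ hedges $X+c$. So $\gamma_Y$ is a risk
measure.

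Let $a,b\ge0$ with $a+b\in T$. If $(m,t)$ hedges $X$ and $(m',t')$ hedges $X'$,
then $at+bt'\in T$ and $a(m,t)+b(m',t')$ hedges $aX+bX'$. Costs are linear, so
taking infima gives
\[
\gamma_Y(aX+bX')\le a\gamma_Y(X)+b\gamma_Y(X').
\]
With $a+b=1$ this is convexity. When $T=[0,\infty)$, it also gives
subadditivity ($a=b=1$) and condition \eqref{eq:T} for $\gamma_Y$ ($b=0$), hence
coherence.

Thus, at each $Y$, some convex (resp.~coherent) risk measure dominating $\rho$
equals $\rho$. This is (ii), with $\Gamma$ the set of all such dominating risk
measures.

\smallskip
\underline{(ii) implies (iii)}. Each $\gamma\in\Gamma$ is monotone and convex
(resp.~coherent), and $\gamma(m)=m$ on constants. So $\A_\gamma$ is a convex
(resp.~coherent) acceptance set. Since the minimum in (ii) is attained,
\[
X-m\in\bigcup_{\gamma\in\Gamma}\A_\gamma
\iff\gamma(X)\le m\text{ for some }\gamma\in\Gamma
\iff\rho(X)\le m.
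\]
The least such $m$ is $\rho(X)$. This proves (iii) for the family
$\{\A_\gamma\}_{\gamma\in\Gamma}$ and, with the $\Gamma$ found above, the last
sentence of the theorem.

\smallskip
\underline{(iii) implies (i)}. Given $X$, choose $\beta$ such that
$Z=X-\rho(X)\in\A_\beta$. An acceptance set contains every constant
$-\varepsilon<0$. For $t\in(0,1)$, convexity therefore gives
$tZ-(1-t)\varepsilon\in\A_\beta$, and (iii) yields
\[
\rho(tX)\le t\rho(X)+(1-t)\varepsilon.
\]
Letting $\varepsilon\downarrow0$ proves \eqref{eq:T} for $T=[0,1]$. If
$\A_\beta$ is a cone, then $tZ\in\A_\beta$ for all $t>0$, and (iii) yields
\eqref{eq:T} for $T=[0,\infty)$.\hfill$\blacksquare$

\bigskip
\noindent\textbf{Proof of Proposition \ref{pro:forced}.}
All members of $\Sigma$ define the same hedges and the same costs. Applying
\eqref{eq:key} to $\sigma\in\Sigma$ thus gives $\sigma\leqq\gamma_Y$, so
$\gamma_Y$ has the stated properties. Any risk measure with these properties
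belongs to $\Sigma$, because convexity and normalization imply \eqref{eq:star}.
Any two of them therefore dominate each other.\hfill$\blacksquare$

\bigskip
\noindent\textbf{Proof of Proposition \ref{pro:robust}.}
Take $T=[0,1]$, fix $X,Y\in\X$, and let $Z=Y-\rho(Y)$. The quantity
$f_Q(t)=\E_Q[X-tZ]$ is affine in $t$ and in $Q$. Define the real number
\[
c=\sup_{Q\in\mathcal P}\ \min_{t\in[0,1]}f_Q(t)
 =\sup_{Q\in\mathcal P}\{\E_Q[X]-\alpha_Y(Q)\}.
\]
It suffices to show that $\gamma_Y(X)=c$. The two assertions then follow from
$\gamma_Y(0)=0$ and $\rho=\min_Y\gamma_Y$.

A hedge $(m,t)$ of $X$ satisfies $f_Q(t)\le m+t\rho(Y)$ for all $Q$, so
$c\le\gamma_Y(X)$.

For the reverse inequality we use the classical Helly-type argument for minimax
theorems, on the line. By the definition of $c$, the set
$\{t\in[0,1]\mid f_Q(t)\le c\}$ is a non-empty interval $[l_Q,u_Q]$ for each
$Q$. Suppose that $u_Q<s<l_R$ for some $Q,R\in\mathcal P$ and $s\in\R$. Then
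\[
f_Q(s)>c\ge f_Q(u_Q)\qquad\text{and}\qquad f_R(s)>c\ge f_R(l_R),
\]
so $f_Q$ has positive slope and $f_R$ has negative slope. For a suitable
mixture $S\in\mathcal P$ of $Q$ and $R$, the function $f_S$ is constant, with
value $f_S(s)>c$. This contradicts the definition of $c$.

Hence $l_R\le u_Q$ for all $Q$ and $R$, and $t^*=\sup_R l_R$ lies in every
$[l_Q,u_Q]$. That is, $\E_Q[X-t^*Z]\le c$ for all $Q\in\mathcal P$. The event
$\{X-t^*Z>c\}$ is then null, since otherwise conditioning $P$ on it would give
a $Q$ violating this bound. So $(c-t^*\rho(Y),t^*)$ hedges $X$ at cost $c$, and
$\gamma_Y(X)\le c$.\hfill$\blacksquare$

\end{document}
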